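# A direct proof of the Chen–Le periodicity criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Le proved that the projective quantum invariant of an $r$-periodic integral homology sphere is congruent modulo $r$ to its complex conjugate, up to a root of unity. Their proof uses topological quantum field theory (TQFT), and they asked for a direct one. We derive the theorem from the surgery formula and an elementary lemma on power sums. The same lemma gives their two other periodicity theorems, one of which needs a small correction.

## 1. Introduction

All 3-manifolds are closed, connected and oriented. For a prime $p$, a 3-manifold is *$p$-periodic* if $\mathbb Z/p$ acts on it smoothly, preserving orientation, with a circle as fixed set.

Let $\mathfrak g$ be a complex simple Lie algebra with Weyl group $W$, weight lattice $X$, root lattice $Y$ and dual Coxeter number $h^\vee$. Let $d\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots. Write $\tau(M)=\tau^{P\mathfrak g}_\xi(M)$ for the projective quantum invariant at a primitive $r$-th root of unity $\xi$.

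**Theorem A** (Chen–Le [CL, Theorem 5.2]). *Let $r>dh^\vee$ be a prime not dividing $|X/Y|\,|W|$. If $M$ is an $r$-periodic integral homology sphere, then for some integer $k$,*
$$\tau(M)\equiv \xi^k\,\overline{\tau(M)}\pmod r\qquad\text{in }\mathbb Z[\xi].$$

This is the criterion that [CL] applies to the Poincaré sphere and to $\Sigma(2,3,7)$.

**Previous proofs.** The case $\mathfrak g=sl_2$ is due to Gilmer, Kania-Bartoszynska and Przytycki [GKP], who used TQFT. The only proof I know for general $\mathfrak g$ is that of [CL], which relies on the companion paper [CL2]. It has five steps:

1. Construct a modular category from quantum group modules at a root of unity.
2. Construct a modified, anomaly-free TQFT from it.
3. Prove integrality for 3-manifolds containing colored ribbon graphs. This is the main result of [CL2].
4. Obtain invariant lattices in the TQFT spaces, following Gilmer [G3].
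5. Apply these lattices to the free action on the 0-surgery along the fixed circle, and return to $M$, as in [GKP].

Chen and Le remark: "It would be interesting to find a direct proof."

**What is new.** We give a direct proof that uses none of these five steps. The manifold $M$ is an $r$-fold cyclic branched cover, and we consider the $n$-fold covers for all $n$ at once. Their normalized surgery sums have the form $\sum_j w_jx_j^n$ with real weights $w_j$. All these sums are algebraic integers, so a Vandermonde argument shows that the $x_j$ are too. The Frobenius map then makes the $r$-th sum real modulo $r$. No invariant lattice is needed.

Two ingredients are shared with the old proof: an equivariant surgery presentation, and Le's integrality of surgery sums, which underlies the statement of the theorem. We prove both. Section 6 deduces the other two periodicity theorems of [CL] from the same lemmas. No result of [CL], [CL2], [GKP] or [G3] is assumed.

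**Credit.** Lemma 1(a) is a form of Fatou's classical lemma on linear recurrences. Gilmer [G1] studied the sequence of all cyclic covers within TQFT. Applying Frobenius to eigenvalues appears in [G2], [G3] and [CL], and the trace decomposition (1) below appears in [L2] and [CL].

## 2. Conventions and standard facts

We follow the conventions of [L2]. Short roots have $(\alpha|\alpha)=2$, and $\rho$ is half the sum of the positive roots. Let $D$ be the least positive integer with $D(X|X)\subset\mathbb Z$. Modules are finite-dimensional type 1 modules of $U_q(\mathfrak g)$ over $\mathbb Q(q^{1/2D})$, where $q$ is an indeterminate.

The simple module $\Lambda_\lambda$ has quantum dimension $\delta_\lambda=\sum_\nu q^{(\nu|\rho)}$, summed over its weights with multiplicity. The longest element of $W$ sends $\rho$ to $-\rho$. Hence $\delta_\lambda\in\mathbb Z[q^{1/2}+q^{-1/2}]$, and $\delta_\lambda\in\mathbb Z[q+q^{-1}]$ if $\lambda\in Y$.

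By complete reducibility and Schur's lemma, an endomorphism $E$ of a module $V=\bigoplus\Lambda_\lambda\otimes N_\lambda$ has the form $\bigoplus \mathrm{id}\otimes E_\lambda$. Its powers therefore have quantum traces
$$\operatorname{tr}_q(E^n)=\sum_\lambda\delta_\lambda\operatorname{tr}(E_\lambda^n)=\sum_j\delta_{\lambda_j}x_j^n,\tag{1}$$
where the $x_j$ are the eigenvalues of the $E_\lambda$.

Links and tangles are framed and oriented. We use two facts about their invariants.

**(F1)** [RT] A tangle $T$ with a coloring $c$ by dominant weights defines a module map $J_T(c)$. Stacking tangles composes the maps. The invariant of the closure of $T$ is $\operatorname{tr}_q J_T(c)$.

**(F2)** [L1] Let $L\subset S^3$ have linking matrix $(l_{ij})$ and coloring $c=(\mu_i)$. Put
$$f=\sum_{i,j} l_{ij}(\mu_i|\mu_j),\qquad u=\sum_i l_{ii}(\mu_i|2\rho),\qquad v=\sum_i(\mu_i|2\rho).$$
Then $\hat J_L(c):=q^{-(f+u+v)/2}J_L(c)$ lies in $\mathbb Z[q^{\pm1}]$. In particular, $J_L(c)\in\mathbb Z[q^{\pm1}]$ if all colors lie in $Y$.

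Now let $r>dh^\vee$ be odd. This holds in Theorem A, since $dh^\vee\ge2$. Let $\Gamma$ be the finite set of dominant $\lambda\in Y$ with $(\lambda+\rho|\alpha_0)<r$, where $\alpha_0$ is the highest short root. For a link $L$ with $m$ components, put
$$Q_L(\mu)=\delta_{\mu_1}\cdots\delta_{\mu_m}J_L(\mu),\qquad F_L(q)=\sum_{\mu\in\Gamma^m}Q_L(\mu)\in\mathbb Z[q^{\pm1}].$$
Let $F_\pm$ be the value of $F_L(\xi)$ on the unknot with framing $\pm1$, so that $F_-=\overline{F_+}$. If surgery on $L$ gives $M$, then by definition
$$\tau(M)=\frac{F_L(\xi)}{F_+^{\sigma_+}F_-^{\sigma_-}},$$
where $\sigma_\pm$ count the positive and negative eigenvalues of the linking matrix.

## 3. The lemmas

### Power sums

**Lemma 1.** *Let $R$ be a noetherian integrally closed domain of characteristic zero, with fraction field $\Bbbk$. Let $\Delta\subset R$ be an additive subgroup. Suppose that*
$$s_n=\sum_{j=1}^N w_jx_j^n\in R\qquad\text{for all }n\ge1,$$
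*where $w_j\in\Delta$ and $x_j\in\overline{\Bbbk}$. Collect like terms and discard zero terms, so that the $x_j$ are distinct and all $x_j,w_j$ are nonzero. Then:*

(a) *Each $x_j$ is integral over $R$.*

(b) *There are elements $t_w\in R$, indexed by finitely many $w\in\Delta$, such that for every prime $p$,*
$$s_1=\sum_w w\,t_w,\qquad s_p\equiv\sum_w w\,t_w^{\,p}\pmod{pR}.$$

*Proof.* (a) The equations $s_{n+i}=\sum_j(w_jx_j^i)\,x_j^n$, for $1\le i\le N$, have an invertible coefficient matrix $(w_jx_j^i)$ by Vandermonde. So $x_j^n=\sum_i c_{ji}s_{n+i}$ for all $n\geq 0$, with $c_{ji}$ independent of $n$. Thus $R[x_j]$ lies in the finitely generated module $\sum_iRc_{ji}$. As $R$ is noetherian, $x_j$ is integral.

(b) Geometric sequences with distinct nonzero ratios are linearly independent. Hence the sequence $(s_n)$ determines the set of pairs $(w_j,x_j)$. It follows that $\operatorname{Gal}(\overline\Bbbk/\Bbbk)$ preserves each set $S_w=\{x_j:w_j=w\}$. The elements
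$$t_w=\sum_{x\in S_w}x,\qquad g_w=\frac1p\Bigl(t_w^{\,p}-\sum_{x\in S_w}x^p\Bigr)$$
are symmetric polynomials, with integer coefficients, in the members of $S_w$. They lie in $\Bbbk$ by Galois invariance and are integral by (a), so they lie in $R$. Finally, $s_1=\sum w\,t_w$ and $s_p=\sum w\,(t_w^{\,p}-pg_w)$. ∎

### Surgery

Let $A\subset S^3$ be an unknot and $L_1\subset S^3\setminus A$ a link. The $n$-fold cyclic cover of $S^3$ branched over $A$ is again $S^3$. Write $L_n$ for the preimage of $L_1$ in it. The next lemma is due to [GKP] and [PS].

**Lemma 2.** *Let $M$ be $p$-periodic with quotient $M'$. There are $A$ and $L_1$ such that surgery on $L_1$ gives $M'$, surgery on $L_p$ gives $M$, and the linking number of each component of $L_1$ with $A$ is divisible by $p$. If $M$ is an integral homology sphere, these linking numbers can be taken to be zero.*

*Proof.* The map $M\to M'$ is a cyclic cover branched over a knot $K$. It is classified by a homomorphism $\varphi:H_1(M'\setminus K)\to C=\mathbb Z/p$ taking the meridian to $1$. Loops based on $K$ lift to loops, so $H_1(M)\to H_1(M')$ is onto. If $M$ is an integral homology sphere, then so is $M'$, and $H_1(M'\setminus K)=\mathbb Z$ is generated by the meridian. In that case we lift $\varphi$ and take $C=\mathbb Z$.

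By the Lickorish–Wallace theorem, surgery on some link in $M'\setminus K$ turns $M'$ into $S^3$. Pushing a strand of this link through $K$ does not change the resulting manifold. It changes the value of $\varphi$ on that component by $\pm1$, with either sign available. So we may assume that $\varphi$ vanishes on each component, and hence on the boundary torus of its tubular neighborhood.

Reverse this surgery. Then $K$ is a knot in $S^3$, surgery on a link $L_1\subset S^3\setminus K$ gives $(M',K)$, and $\varphi$ vanishes on the boundary tori around $L_1$. The homology of a link exterior is generated by meridians. So $\varphi=\operatorname{lk}(\,\cdot\,,K)$ in $C$, and each component of $L_1$ has linking number $0\in C$ with $K$.

Now unknot $K$ by crossing changes. Make each change by a full twist along a small disc that misses $L_1$ and meets $K$ twice with opposite signs. Compensate by adding the boundary of the disc to $L_1$, with framing $\pm1$. The map $\varphi$ vanishes on the torus around this circle, so the preceding paragraph still holds.

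Call the resulting unknot $A$. Over the exterior of $L_1$, the cover $M\to M'$ is the standard cover branched over $A$. Each surgery solid torus lifts to $p$ copies of itself. Hence $M$ is surgery on $L_p$. ∎

### A transfer operator

**Lemma 3.** *Let $L_1\subset S^3\setminus A$ have $m$ components. There is a sequence*
$$Z_n=\sum_j w_jx_j^n\in\mathbb Z[q^{\pm1}]\quad(n\ge1),\qquad w_j\in\mathbb Z[q+q^{-1}],\quad x_j\in\overline{\mathbb Q(q)},$$
*with the following property. If $n$ divides the linking number of each component of $L_1$ with $A$, then $L_n$ has $nm$ components and $F_{L_n}(q)=Z_n$.*

*Proof.* Cut $L_1$ along a disc bounded by $A$ to get a tangle $T$. Then $L_n$ is the closure of $T^n$. Mark one point on each component of $L_1$, away from the cut.

Each coloring of the cut points by elements of $\Gamma$ determines a tensor product of modules $\Lambda_\lambda$ and their duals. Let $V$ be the direct sum of these tensor products. For a coloring $c$ of $T$ by $\Gamma$, the map $J_T(c)$ goes from one summand of $V$ to another. Extend it by zero and put
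$$E=\sum_c\Bigl(\prod_{\text{marks }y}\delta_{c(y)}\Bigr)J_T(c)\ \in\operatorname{End}(V).$$

In the expansion of $\operatorname{tr}_q(E^n)$, only those $n$-tuples of colorings contribute that agree along all $n$ cuts. These are exactly the colorings of $L_n$. By (F1),
$$Z_n:=\operatorname{tr}_q(E^n)=\sum_{\Gamma\text{-colorings }c\text{ of }L_n}\Bigl(\prod_{\text{marks }y\text{ on }L_n}\delta_{c(y)}\Bigr)J_{L_n}(c).$$
This lies in $\mathbb Z[q^{\pm1}]$ by (F2). It has the stated form by (1), since all weights of $V$ lie in $Y$.

If $n$ divides the linking numbers, each component of $L_1$ lifts to $n$ components, each with exactly one mark. The last sum is then $F_{L_n}(q)$. ∎

### Denominators

The last lemma is due to Le [L2] and involves no group action. We prove it in Section 5.

**Lemma 4.** *Let $r>dh^\vee$ be odd.*

(a) *$F_+$ is a unit of $\mathbb Z[\xi,1/r]$, and $F_+/F_-$ is, up to sign, a power of $\xi$.*

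(b) *If $r$ is a prime not dividing $|X/Y|\,|W|$, then $F_L(\xi)/F_+^m\in\mathbb Z[\xi]$ for every link $L$ with $m$ components.*

If surgery on $L$ gives a rational homology sphere $M$, then $\sigma_++\sigma_-=m$. Part (a) therefore gives
$$\tau(M)=\pm\xi^a\,F_L(\xi)/F_+^m\qquad\text{for some }a\in\mathbb Z.\tag{2}$$

## 4. Proof of Theorem A

Take $L_1$ as in Lemma 2, with $m$ components, each having linking number zero with $A$. By Lemma 3,
$$F_{L_n}(q)=\sum_jw_jx_j^n\qquad\text{for all }n\ge1,$$
with $w_j\in\mathbb Z[q+q^{-1}]$. By Lemma 1(a), we may take the $x_j$ integral over $\mathbb Z[q^{\pm1}]$.

A homomorphism into an algebraically closed field extends to any integral extension ring [La, VII, §3]. So the substitution $q\mapsto\xi$ extends, sending each $x_j$ to some $y_j\in\overline{\mathbb Q}$. Put
$$s_n=\frac{F_{L_n}(\xi)}{F_+^{nm}}=\sum_jw_j(\xi)\Bigl(\frac{y_j}{F_+^m}\Bigr)^{n}.$$
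By Lemma 4(b), every $s_n$ lies in $\mathbb Z[\xi]$. Lemma 1(b), with $R=\mathbb Z[\xi]$ and $\Delta=\mathbb Z[\xi+\xi^{-1}]$, gives
$$s_r\equiv\sum_w w\,t_w^{\,r}\pmod r,\qquad w\text{ real},\quad t_w\in\mathbb Z[\xi].$$

Every $r$-th power in $\mathbb Z[\xi]$ is congruent to a rational integer, because $(\sum a_i\xi^i)^r\equiv\sum a_i^r \pmod r$. Hence $s_r\equiv\overline{s_r}\pmod r$.

Since $M$ is surgery on $L_r$, equation (2) gives $\tau(M)=\pm\xi^as_r$. Therefore
$$\tau(M)\equiv\pm\xi^a\,\overline{s_r}=\xi^{2a}\,\overline{\tau(M)}\pmod r.\qquad∎$$

## 5. Proof of Lemma 4

The argument follows Le [L2]. Let $\ell$ be the rank of $\mathfrak g$ and $N$ the number of positive roots. Identify $Y$ with $\mathbb Z^\ell$ using the simple roots. We use two more standard facts about link invariants.

**(F3)** [L1, L2] Extend $Q_L$ to $Y^m$ by making it invariant under the shifted action $\mu_i\mapsto w(\mu_i+\rho)-\rho$ of $W$ in each variable, and zero when some $\mu_i+\rho$ lies on a wall. The first symmetry principle and Weyl's formula give
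$$|W|^mF_L(\xi)=\sum_{\mu\in\{0,\dots,r-1\}^{\ell m}}Q_L(\mu)\big|_{q=\xi},\qquad F_+=\frac{\sum_{\mu\in Y/rY}\xi^{(\mu|\mu+2\rho)/2}}{\prod_{\alpha>0}(1-\xi^{(\alpha|\rho)})}.$$

**(F4)** [K, Chapter XX], [LM] At $q=e^\hbar$, the invariant $J_L$ is the $\mathfrak g$-weight system applied to the Kontsevich integral. Each chord contributes two elements of $\mathfrak g$. So the coefficient of $\hbar^n$ in $J_L(\mu)$ is the trace, on the classical module $V_{\mu_1}\otimes\dots\otimes V_{\mu_m}$, of an element of $U(\mathfrak g^{\oplus m})$ of degree at most $2n$ that does not depend on $\mu$.

**Proof of (a).** Since $r$ is odd, $(r+1)\rho\in Y$. Shifting $\mu$ by this vector turns the numerator of $F_+$ into a power of $\xi$ times $\sum_\mu\xi^{(\mu|\mu)/2}$. A quadratic form modulo an odd number can be diagonalized. So this sum is a product of $\ell$ classical Gauss sums
$$g_i=\sum_{x\bmod r}\xi^{b_ix^2},\qquad g_i^2=\pm r\gcd(b_i,r).$$
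Each $g_i$ is a unit of $\mathbb Z[\xi,1/r]$, and $\overline{g_i}=\pm g_i$.

Each factor in the denominator of $F_+$ is $1-\xi^k$ with $0<k<r$. It divides $r$, and its ratio to its conjugate is $-\xi^k$. This proves (a).

**Proof of (b).** Put $\pi=\xi-1$. This is a prime of $\mathbb Z[\xi]$, and $r$ is a unit times $\pi^{r-1}$. The form on $Y$ has determinant $|X/Y|$ times a power of $d$, so all $b_i$ are prime to $r$. Hence $F_+$ is a unit times $\pi^e$, where
$$e=\ell(r-1)/2-N.$$
We must show that $\pi^{me}$ divides $F_L(\xi)$.

Project the element in (F4) onto the center of $U(\mathfrak g^{\oplus m})$, along the nontrivial summands of the adjoint action. This preserves its traces and does not raise its degree. By Harish-Chandra's theorem, the coefficient of $\hbar^n$ in $J_L(\mu)$ is therefore $\prod_i\dim V_{\mu_i}$ times a polynomial of degree at most $2n$ that is invariant under the shifted action. The same holds for the unlink, whose invariant is $\prod_i\delta_{\mu_i}$.

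By Weyl's dimension formula, $(\dim V_{\mu_i})^2$ is an invariant polynomial of degree $2N$ that vanishes on the walls. Thus, for all $\mu\in Y^m$,
$$Q_L(\mu)=\sum_{n\ge0}P_n(\mu)(q-1)^n,\qquad\deg P_n\le2n+2Nm.$$

By (F2), the polynomial $P_n$ is integer-valued on $Y^m=\mathbb Z^{\ell m}$. It is therefore an integer combination of products $\prod_{i=1}^{\ell m}\binom{z_i}{k_i}$ with $\sum k_i\le 2n+2Nm$, where the $z_i$ are the coordinates. Such a product sums over $\{0,\dots,r-1\}^{\ell m}$ to $\prod_i\binom r{k_i+1}$.

The $i$-th factor has $\pi$-adic valuation at least $r-1-k_i$. Indeed, it is divisible by $r$ if $k_i<r-1$, and otherwise the bound is trivial. So the sum $S_n$ of $P_n$ over $\{0,\dots,r-1\}^{\ell m}$ has valuation at least
$$\ell m(r-1)-2n-2Nm=2(me-n).$$
By (F3) and Taylor expansion in $\mathbb Z[q^{\pm1}]$,
$$|W|^mF_L(\xi)\equiv\sum_{n<me}S_n\pi^n\equiv0\pmod{\pi^{me}}.$$
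Since $r\nmid|W|$, this proves (b). ∎

## 6. The other two theorems of Chen and Le

Lemma 1(b) has the following immediate consequence. If an ideal $I\subset R$ contains $p$ and all $w^p-w$ with $w\in\Delta$, then
$$s_p\equiv s_1^{\,p}\pmod I.\tag{3}$$

### Comparison with the quotient manifold

**Theorem B** ([CL, Theorem 4.4]). *Let $M$ be a $p$-periodic rational homology sphere with quotient $M'$. Let $r>dh^\vee$ be odd, and put $z=\xi+\xi^{-1}$. Then for some integer $k$,*
$$\tau(M)\equiv(-\xi)^k\,\tau(M')^p\pmod{(p,\ z^p-z)}\qquad\text{in }\mathbb Z[\xi,1/r].$$

The $sl_2$ case is due to Chbili [Ch] and Gilmer [G2]. Chen and Le assume $p\nmid r|W|$ and adjoin an eighth root of unity to the ring. Neither is needed.

*Proof.* Take $L_1$ as in Lemma 2, with $m$ components. The proof of that lemma shows that $M'$ is also a rational homology sphere. Apply (3) to the sequence $Z_n$ of Lemma 3, with $R=\mathbb Z[q^{\pm1}]$ and $\Delta=\mathbb Z[q+q^{-1}]$, and set $q=\xi$. This gives
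$$F_{L_p}(\xi)\equiv F_{L_1}(\xi)^p\pmod{(p,\ z^p-z)}.$$
Divide by the unit $F_+^{pm}$ and use (2). Since $r$ is odd, every $\pm\xi^a$ is a power of $-\xi$. ∎

### Periodic links

Let $L\subset S^3$ be a $p$-periodic link. This means that $L$, with its framing and orientation, is invariant under a smooth $\mathbb Z/p$-action whose fixed set is a circle disjoint from $L$. By the Smith conjecture [MB], we may take the action to be a rotation. Let $c$ be an invariant coloring, and let $(L',c')$ be the quotient. Write $f,u,v$ and $f',u',v'$ for their numbers in (F2).

Let $I\subset\mathbb Z[q^{\pm1/2}]$ be the ideal generated by $p$ and all $\delta_\lambda^p-\delta_\lambda$. Put
$$\mathcal A=\mathbb Z[q^{1/2}+q^{-1/2},\,q^{\pm p/2}]+p\,\mathbb Z[q^{\pm1}],$$
$$\mathcal B=\mathbb Z[q+q^{-1},\,q^{\pm p}]+p\,\mathbb Z[q^{\pm1}]+(q^p-1)\,\mathbb Z[q^{\pm1}].$$
The next theorem generalizes Murasugi's congruence [Mu].

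**Theorem C** ([CL, Theorem 3.2], with the exponent corrected).

(a) $\hat J_L(c)\equiv q^{(pu'-u)/2}\,q^{(pv'-v)/2}\,\hat J_{L'}(c')^p\pmod I$.

(b) *If $p$ is odd, both exponents are integers, and the congruence holds in $\mathbb Z[q^{\pm1}]$ modulo $I\cap\mathbb Z[q^{\pm1}]$.*

(c) *If $p$ is odd, then $q^{v^*}\hat J_L(c)\in\mathcal A\cap\mathcal B$, where $v^*$ is whichever of $v/2$ and $(v+p)/2$ is an integer.*

The hypotheses on $D$ made in [CL] for (b) and (c) are not needed.

*Proof.* (a) Put $L_1=L'$, so that $L=L_p$, and give each $L_n$ the lifted coloring. Cut $L_1$ to a tangle $T$ with blackboard framing. The number $f$ is a sum over crossings, so its value for $L_n$ is $nf'$. By (F1) and (F2),
$$s_n:=\operatorname{tr}_q\bigl((q^{-f'/2}J_T)^n\bigr)=q^{-nf'/2}J_{L_n}\in R:=\mathbb Z[q^{\pm1/2}].$$
By (1), Lemma 1 applies with $\Delta$ the $\mathbb Z$-span of the $\delta_\lambda$. Since $s_1=q^{(u'+v')/2}\hat J_{L'}$ and $s_p=q^{(u+v)/2}\hat J_L$, the congruence (3) is statement (a).

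(b) A component of $L'$ with framing $l'$ lifts either to one component with framing $pl'$, or to $p$ components with a common framing $l$. In the second case, $pl'-pl$ is twice the sum of their pairwise linking numbers. Hence $p\mid u$, and for odd $p$ both $pu'-u$ and $pv'-v$ are even. Both sides of (a) then lie in $\mathbb Z[q^{\pm1}]$.

(c) Put $a=q^{1/2}+q^{-1/2}$, $b=q^{p/2}$ and $y=q^{v^*}\hat J_L$. Since $p\mid u$, the element $y$ is a power of $b$ times $s_p$. Now $\Delta\subset\mathbb Z[a]$, and every $p$-th power in $R$ lies in $\mathbb Z[b^{\pm1}]+pR$. So Lemma 1(b) gives $y\in\mathbb Z[a,b^{\pm1}]+pR$.

Under $q^{1/2}\mapsto-q^{1/2}$, the elements $a,b$ are odd and $y$ is even. Taking even parts gives
$$y\in\mathbb Z[a^2,\,ab,\,b^{\pm2}]+p\,\mathbb Z[q^{\pm1}]\subset\mathcal A.$$
This ring also lies in $\mathcal B$, because $a^2=q+2+q^{-1}$, $b^2=q^p$, and $ab\equiv q^{(p+1)/2}+q^{-(p+1)/2}$ modulo $q^p-1$. ∎

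**The correction.** The arXiv version of [CL] omits the factor $q^{(pu'-u)/2}$ in (a) and (b), asserting that $u=pu'$. That equality holds for knots, and whenever distinct components in one orbit have linking number zero. In general the factor is necessary.

For example, take the Hopf link as the closure of $\sigma_1^2$, with $p=2$ and the two-dimensional module of $sl_2$. Then $u=0$, $u'=1$ and $v=2v'$, while
$$\hat J_L=1+q^{-1}+q^{-2}+q^{-3},\qquad \hat J_{L'}=1+q^{-1}.$$
Send $q^{1/2}$ to a primitive cube root of unity $\omega\in\mathbb F_4$. This kills $I$, but sends $\hat J_L$ to $1$ and $\hat J_{L'}^2$ to $\omega$. The missing factor $q\mapsto\omega^2$ restores the equality.

The factor is also needed when $p$ and $D$ are odd. Take $p=5$ and the closure of $(\sigma_1\sigma_2\sigma_3\sigma_4)^5$, colored by the standard module of $sl_3$. The factor is $q^{20}$. A specialization to $\overline{\mathbb F}_5$ in which $q$ has order six kills $I$, but kills neither $q^{20}-1$ nor $\hat J_{L'}=1+q^{-1}+q^{-2}$.
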